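# A short proof of the hybrid-CSIT outer bound by resampling the message

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rassouli, Hao and Clerckx proved an outer bound on the degrees-of-freedom (DoF) region of the $K$-user MISO broadcast channel in which the transmitter's channel knowledge (CSIT) alternates among perfect, delayed and none. Their proof depends on the aligned image sets theorem of Davoodi and Jafar. We give a short, self-contained proof. Draw a second message from the receivers' posterior distribution and expand one mutual information by the chain rule. Both families of bounds follow from the resulting inequality. We use only the chain rule, data processing, Fano's inequality and the nonnegativity of relative entropy.

## 1. The theorem

Logarithms are natural, and $[n]=\{1,\dots,n\}$. A transmitter with $M$ antennas serves $K$ single-antenna users:
$$Y_k(t)=H_k(t)^*X(t)+Z_k(t),\qquad k\in[K],\ t\in[n].$$
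Write $Y_k=(Y_k(t))_{t\in[n]}$ and $Y_B=(Y_r)_{r\in B}$.

- **Fading.** The vectors $H_k(t)\in\mathbb C^M$ are i.i.d. copies of a vector $H$ with a density $f$ and with $\mathbb E\log(1+\|H\|^2)<\infty$. The collection of all of them is $\Omega$.
- **Noise.** The $Z_k(t)$ are i.i.d. copies of a variable $Z$ with $\mathbb E|Z|^2=1$ and finite differential entropy $h(Z)$, for example complex Gaussian.
- **CSIT.** A pattern $S$ assigns a state to each pair $(k,t)$. The transmitter knows $H_k(t)$ from time $t$ on in state $\mathsf P$, only after time $t$ in state $\mathsf D$, and never in state $\mathsf N$. The pattern may be deterministic or random, and everyone may know it in advance. Let $\lambda_Q^k$ be the limiting expected fraction of slots in which user $k$ is in state $Q$.
- **Codes.** The messages $W=(W_1,\dots,W_K)$ are independent and uniform, with rates $R_k$. Messages, fading, noise and pattern are mutually independent. The input $X(t)$ is any function of $W$, $S$ and the fading vectors known at time $t$. Every codeword satisfies $\sum_t\|X(t)\|^2\le nP$. User $k$ decodes $W_k$ from $(Y_k,\Omega,S)$.

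A randomized encoder reduces to this case by fixing its best seed. The DoF region consists of the limits $d_k=\lim_{P\to\infty}R_k/\log P$ along rate tuples in the capacity region.

**Theorem** (Rassouli, Hao and Clerckx [1]). *For every list $k_1,\dots,k_j$ of distinct users, every point of the DoF region satisfies*
$$\sum_{i=1}^j\frac{d_{k_i}}{i}\le 1+\sum_{i=2}^j\frac{\sum_{r=1}^{i-1}\lambda_{\mathsf P}^{k_r}}{i(i-1)},\tag{1}$$
$$\sum_{i=1}^j d_{k_i}\le 1+\sum_{i=1}^{j-1}\bigl(\lambda_{\mathsf P}^{k_i}+\lambda_{\mathsf D}^{k_i}\bigr).\tag{2}$$

In [1], inequality (2) is stated for the best ordering, the one in which $\lambda_{\mathsf P}+\lambda_{\mathsf D}$ is nondecreasing. The two forms are equivalent. We do not need the assumption $M\ge K$ made there.

The fading law is left implicit in [1]. The journal version [2] appeals to bounded densities, and the earlier version [3] takes Rayleigh fading. We allow any density. Without some such condition the theorem is false (Remark 1), and without the logarithmic moment even the single-user capacity is infinite.

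## 2. Previous proofs and what is new

Earlier converses treated delayed CSIT (Maddah-Ali and Tse [4]), two symmetric users with alternating CSIT (Tandon, Jafar, Shamai and Poor [5]), and fixed mixtures of $\mathsf P$ and $\mathsf D$ users (Mohanty and Varanasi [6]).

The main difficulty is that (2) contains the bound $d_1+d_2\le1$ for one $\mathsf P$ user and one $\mathsf N$ user. This is the "PN" conjecture of [5], a version of a conjecture of Lapidoth, Shamai and Wigger [7]. Davoodi and Jafar [8] proved it by the method of aligned image sets, and also pointed out a flaw in the argument of [3]. Their method has five steps:

1. Reduce the channel to a canonical form.
2. Replace it by a discrete deterministic channel.
3. Reduce to inputs in which one coordinate is a function of the other.
4. Bound the probability that two codewords have the same image at a receiver.
5. Sum over codewords to bound the expected size of an aligned set.

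The proof in [1] quotes [8] for the decisive case of its Lemma 2. It also uses El Gamal's theorem on feedback in degraded broadcast channels, a Han-type inequality proved by induction, and the Csiszár sum identity. The version in [2] drops the Csiszár identity and keeps the rest.

Later work extends or invokes aligned image sets, for example [9, 10]. Lashgari, Tandon and Avestimehr [11] obtain sharper bounds for fixed patterns by rank arguments, but only for linear codes. I know of no earlier proof of the theorem for general codes that avoids aligned image sets.

**What is new** is the proof, and in particular inequality (8) below.

- It replaces the aligned image sets argument. There is no canonical form, discretization, functional-dependence reduction or counting.
- It treats delayed CSIT directly and yields both (1) and (2). The feedback theorem, Han's inequality and the Csiszár identity are not needed.
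- It works on the original complex, noisy channel, and neither the fading nor its density need be bounded.

Sections 3–5 contain the entire proof.

**Borrowed ideas.** The telescoping of Fano inequalities in Section 5 is that of [1]. Lemma 1(b) expresses the fact that two distant inputs look alike through only a small set of channels. The same fact drives [8] and Kaufman's proof of Marstrand's projection theorem [12]; see [13] for an algorithmic-information proof of that theorem. Conditional resampling is a standard device, as in Zhang and Yeung [14]. Posterior replicas and the variational inequality were recently applied to Gaussian projections in a different problem, memory bounds for regression [15]. Bounding an output entropy by a test density is also standard [16].

## 3. Two elementary estimates

Assume $P\ge e$. For $u\ge0$,
$$\log(1+u)\le\log(P+u)\le\log P+u/P.\tag{3}$$

**Lemma 1.** *There is a function $\delta(P)=o(\log P)$, with $\delta\ge1$ and depending only on the laws of $H$ and $Z$, such that the following holds. Let $V\in\mathbb C^M$ be a random vector that may depend on $H$ in any way, and let $Z$ be independent of $(H,V)$. Put*
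$$\ell=\mathbb E\log(1+\|V\|^2),\qquad \rho=\mathbb E\|V\|^2/P<\infty .$$
*Then:*

*(a) $h(H^*V+Z)-h(Z)\le\ell+\rho+\delta(P)$.*

*(b) If $\mathbb E|H^*V|^2\le4$, then $I(H;V)\ge\ell-\rho-\delta(P)$.*

*Proof.* (a) Let $\varepsilon=1/\log P$. The function $q(y)=\frac{\varepsilon}{\pi}(1+|y|^2)^{-1-\varepsilon}$ is a probability density on $\mathbb C$. By Cauchy–Schwarz,
$$1+|H^*V+Z|^2\le(1+\|V\|^2)(1+\|H\|^2+|Z|^2).$$
With $c=1+\mathbb E\log(1+\|H\|^2)$, nonnegativity of relative entropy gives
$$h(H^*V+Z)\le-\mathbb E\log q(H^*V+Z)\le\log(\pi\log P)+(1+\varepsilon)(\ell+c).$$
By (3), $\varepsilon\ell\le1+\rho$. So the right side is at most $\ell+\rho+\log\log P+O(1)$.

(b) Let $\gamma$ be the $\mathcal{CN}(0,I_M)$ density and let $A=\{x:f(x)\le\gamma(x)\log P\}$. Then $\eta(P):=\Pr(H\notin A)\to0$ as $P\to\infty$. Define
$$\phi(x,v)=\mathbf 1_A(x)\bigl[\log(1+\|v\|^2)-|x^*v|^2\bigr].$$
Since $\int\gamma(x)e^{-|x^*v|^2}dx=(1+\|v\|^2)^{-1}$, we have $\mathbb E\,e^{\phi(H,v)}\le1+\log P$ for every fixed $v$.

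We use the variational inequality $D(\mu\|\nu)\ge\mathbb E_\mu\phi-\log\mathbb E_\nu e^\phi$, which says that the relative entropy of $\mu$ from the normalization of $e^\phi\nu$ is nonnegative. Take $\mu$ to be the law of $(H,V)$ and $\nu$ the product of its marginals. Then
$$I(H;V)\ge\mathbb E\,\phi(H,V)-\log(1+\log P).$$
Applying (3) on the event $H\notin A$ gives $\mathbb E\,\phi(H,V)\ge\ell-\eta(P)\log P-\rho-4$.

Both parts therefore hold with $\delta(P)=\eta(P)\log P+\log(1+\log P)+C_0$, for a large enough constant $C_0$. ∎

From now on, $a\lesssim b$ means $a\le b+Cn\,\delta(P)$, where $C$ depends only on $K$.

## 4. Resampling the message

**Proposition 2.** *Fix a pattern. Let $W$ be any finitely-valued random variable independent of the fading and noise. Let $X(t)=x_t(W,\Omega)$ be an encoder that respects the pattern and the power constraint. Let $B$ be a set of users, possibly empty, and let $k\notin B$.*

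*Let $p_B$ be the number of pairs in $B\times[n]$ in state $\mathsf P$. Let $m_B$ be the number of slots in which no user of $B$ is in state $\mathsf N$. Then*
$$|B|\;I(W;Y_k\mid Y_B,\Omega)\ \lesssim\ I(W;Y_B\mid\Omega)+p_B\log P,\tag{4}$$
$$I(W;Y_k\mid\Omega)\ \lesssim\ I(W;Y_B\mid\Omega)+m_B\log P.\tag{5}$$

The idea is that the users in $B$ guess the message, and their guess misses the input by a vector $\Delta(t)$. The guess predicts $Y_k(t)$ up to about $\log(1+\|\Delta(t)\|^2)$ nats. But the channel of each user in $B$ is nearly orthogonal to $\Delta(t)$. Unless the transmitter knew that channel, this coincidence is worth the same number of nats, and they must have come from $Y_B$.

*Proof.* **Step 1: the guess.** Given $(Y_B,\Omega)$, use fresh randomness to draw $W'$ from the conditional law of $W$. Then $(W',Y_B,\Omega)$ has the same law as $(W,Y_B,\Omega)$. In particular, $W'$ is independent of $\Omega$. Put
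$$X'(t)=x_t(W',\Omega),\qquad\Delta(t)=X(t)-X'(t),\qquad\ell_t=\mathbb E\log(1+\|\Delta(t)\|^2).$$

Since $X'(t)$ has the law of $X(t)$, the numbers $\rho_t=\mathbb E\|\Delta(t)\|^2/P$ sum to at most $4n$. They are therefore absorbed by $\lesssim$. By (3),
$$0\le\ell_t\le\log P+\rho_t.\tag{6}$$

The error in predicting $Y_k(t)$ from the guess is
$$U(t):=Y_k(t)-H_k(t)^*X'(t)=H_k(t)^*\Delta(t)+Z_k(t).$$
Write $U=(U(t))_{t\in[n]}$. Subadditivity of entropy and Lemma 1(a) give
$$h(U)-nh(Z)\lesssim\sum_t\ell_t.\tag{7}$$
All differential entropies below are finite: they are at least $nh(Z)$, and Lemma 1(a) bounds them above.

For $r\in B$, the variable $Z'_r(t):=Y_r(t)-H_r(t)^*X'(t)$ has the law of $Z$, by the equality of laws above. Also $H_r(t)^*\Delta(t)=Z_r'(t)-Z_r(t)$. Hence $\mathbb E|H_r(t)^*\Delta(t)|^2\le4$, and Lemma 1(b) applies to the pair $(H_r(t),\Delta(t))$.

**Step 2: the key inequality.** Let $T\subseteq B\times[n]$ contain no pair in state $\mathsf P$. Split $\Omega$ into $\Omega_T=(H_r(t))_{(r,t)\in T}$ and the remaining vectors $\Omega_0$. We claim that
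$$\boxed{\ I(W;W'\mid\Omega_0)+\sum_{(r,t)\in T}\ell_t\ \lesssim\ I(W;Y_B\mid\Omega).\ }\tag{8}$$

Use data processing, then the independence of $W'$ and $\Omega$, then the chain rule:
$$\begin{aligned}
I(W;Y_B\mid\Omega)&\ge I(W;W'\mid\Omega)\\
&=I(W,\Omega_T;W'\mid\Omega_0)\\
&=I(W;W'\mid\Omega_0)+I(\Omega_T;W'\mid W,\Omega_0).
\end{aligned}$$

Order $T$ by time, breaking ties arbitrarily. Let $G_{r,t}$ consist of $\Omega_0$ and the vectors of $\Omega_T$ that precede $(r,t)$. The transmitter can know a vector of $\Omega_T$ only after that vector's own slot. So $G_{r,t}$ contains every vector it knows at time $t$, and $\Delta(t)$ is a function of $(W,W',G_{r,t})$. Moreover, $H_r(t)$ is independent of $(W,G_{r,t})$. Therefore
$$\begin{aligned}
I(\Omega_T;W'\mid W,\Omega_0)&=\sum_{(r,t)\in T}I\bigl(H_r(t);W'\mid W,G_{r,t}\bigr)\\
&=\sum_{(r,t)\in T}I\bigl(H_r(t);W,W',G_{r,t}\bigr)\\
&\ge\sum_{(r,t)\in T}I\bigl(H_r(t);\Delta(t)\bigr).
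\end{aligned}$$
Lemma 1(b) now gives (8).

**Step 3: proof of (4).** Given $(Y_B,\Omega)$, the guess $W'$ is independent of $Y_k$. So by (7),
$$I(W;Y_k\mid Y_B,\Omega)=h(Y_k\mid Y_B,\Omega,W')-nh(Z)\le h(U)-nh(Z)\lesssim\sum_t\ell_t .$$
Let $T$ be the set of all pairs in $B\times[n]$ that are not in state $\mathsf P$. By (6), and then (8) with its first term dropped,
$$|B|\sum_t\ell_t\ \lesssim\sum_{(r,t)\in T}\ell_t+p_B\log P\ \lesssim\ I(W;Y_B\mid\Omega)+p_B\log P .$$
These two displays give (4).

**Step 4: proof of (5).** Now let $T$ be the set of all pairs in $B\times[n]$ in state $\mathsf N$. The encoder never uses $\Omega_T$, and every $H_k(t)$ belongs to $\Omega_0$. Thus $Y_k-U$ is a function of $(W',\Omega_0)$, and $Y_k$ is a function of $(W,\Omega_0,Z_k)$. Since $k\notin B$, the noise $Z_k$ is independent of $(W,W',\Omega)$. Hence
$$\begin{aligned}
h(Y_k\mid\Omega)\le h(Y_k\mid\Omega_0)&=I(Y_k;W'\mid\Omega_0)+h(Y_k\mid W',\Omega_0)\\
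&\le I(W;W'\mid\Omega_0)+h(U).
\end{aligned}$$
Subtract $nh(Z)$ and apply (7). All but $m_B$ of the slots occur in $T$, so (6) gives
$$I(W;Y_k\mid\Omega)\ \lesssim\ I(W;W'\mid\Omega_0)+\sum_{(r,t)\in T}\ell_t+m_B\log P .$$
Now (8) gives (5). ∎

## 5. Proof of the theorem

Relabel the users so that $k_i=i$. Fix $P$ and take a sequence of codes whose error probability tends to zero. Put
$$J_i(B)=I(W;Y_B\mid W_1,\dots,W_i,\Omega,S)\ge0.$$
If $i\in B$, Fano's inequality and the chain rule give
$$nR_i\le I(W_i;Y_B\mid W_1,\dots,W_{i-1},\Omega,S)+o(n)=J_{i-1}(B)-J_i(B)+o(n).$$
Choose sets $B_i\ni i$ with $B_1=\{1\}$. Divide the $i$th inequality by $|B_i|$, sum, and drop the term $-J_j(B_j)/|B_j|$:
$$n\sum_{i=1}^j\frac{R_i}{|B_i|}\le J_0(\{1\})+\sum_{i=2}^j\left[\frac{J_{i-1}(B_i)}{|B_i|}-\frac{J_{i-1}(B_{i-1})}{|B_{i-1}|}\right]+o(n).\tag{9}$$

Proposition 2 applies conditionally on each value of $(S,W_1,\dots,W_{i-1})$, with the same error term, so we may average it. Inequality (5) with $B=\varnothing$ gives $J_0(\{1\})\lesssim n\log P$.

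*For (1), take $B_i=[i]$.* Inequality (4), with $B=[i-1]$ and $k=i$, gives
$$(i-1)\bigl(J_{i-1}([i])-J_{i-1}([i-1])\bigr)\lesssim J_{i-1}([i-1])+\mathbb E[p_{[i-1]}]\log P.$$
After rearranging and dividing by $i(i-1)$, the $i$th bracket in (9) is
$$\lesssim\frac{\mathbb E[p_{[i-1]}]}{i(i-1)}\log P,\qquad\text{where}\quad\frac1n\mathbb E[p_{[i-1]}]\to\sum_{r<i}\lambda_{\mathsf P}^r .$$

*For (2), take $B_i=\{i\}$.* By (5), with $B=\{i-1\}$ and $k=i$, the $i$th bracket is
$$\lesssim\mathbb E[m_{\{i-1\}}]\log P,\qquad\text{where}\quad\frac1n\mathbb E[m_{\{i-1\}}]\to\lambda_{\mathsf P}^{i-1}+\lambda_{\mathsf D}^{i-1}.$$

In each case, divide (9) by $n$ and let $n\to\infty$. Throughout the capacity region we obtain
$$\sum_{i=1}^j\frac{R_i}{|B_i|}\le\beta\log P+C\,\delta(P),\tag{10}$$
where $\beta$ is the right side of (1) or (2), respectively. Divide by $\log P$ and let $P\to\infty$. ∎

## 6. Remarks

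**1. A condition on the fading is necessary.** Let $K=M=2$ and let $H$ be uniform on the two standard basis vectors. Keep user 1 in state $\mathsf N$ and user 2 in state $\mathsf P$. Send user 2's symbol along $H_2(t)$ and user 1's symbol along the other basis vector. User 2 receives a clean symbol in every slot. User 1 receives one whenever $H_1(t)\ne H_2(t)$, and knows when this happens. So $(d_1,d_2)=(\tfrac12,1)$ is achievable, whereas (2) would give $d_1+d_2\le1$. Our proof uses the density only in Lemma 1(b).

**2. Finite power.** For Rayleigh fading, or for a bounded density with bounded support, $\eta(P)=0$ for large $P$. The error term in (10) is then $O(\log\log P)$.

**3. The pattern-dependent bounds of [1, Section VI] also follow.** Let $\mu_B=\lim\mathbb E[m_B]/n$, assuming the limit exists. Take $j=2$ and $B_i=\{i\}$ in Section 5, but keep the dropped term. Up to $o(n)$,
$$n(R_1+R_2)+J_2(\{2\})\lesssim n(1+\mu_{\{1\}})\log P .$$
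Exchanging the roles of users 1 and 2 gives
$$n(R_1+R_2)+J_2(\{1\})\lesssim n(1+\mu_{\{2\}})\log P .$$
Fano's inequality, (5) with $B=\{1,2\}$, and subadditivity of entropy give
$$nR_3\lesssim J_2(\{1\})+J_2(\{2\})+n\mu_{\{1,2\}}\log P .$$
Adding the three inequalities yields
$$2d_1+2d_2+d_3\le2+\mu_{\{1\}}+\mu_{\{2\}}+\mu_{\{1,2\}},$$
which is the bound stated there.
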